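\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\D{\mathcal D}
\newcommand\A{\mathcal A}
\newcommand\Q{\mathcal Q}
\newcommand\vv{\mathbf v}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Coron's problem]{Uniqueness and the exact number of positive solutions to Coron's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical problem
\[
-\Delta u=u^{\frac{N+2}{N-2}}\ \text{ in } D,\qquad u>0\ \text{ in } D,\qquad u=0\ \text{ on }\partial D,
\]
where $D\subset\R^N$, $N\ge3$, is a star-shaped domain with small star-shaped holes.

For one hole we prove that Coron's solution is the only solution, and that it is non-degenerate with Morse index $N+1$. In particular, all solutions in an annulus with a small hole are radial. For $k$ holes of size $\e$ at mutual distances of order $\sqrt\e$, the solutions correspond bijectively to the critical points of an explicit function of $N+1$ variables, provided that these are non-degenerate. No bound on the energy is assumed. The proofs combine moving spheres, a stability estimate and local Pohozaev identities.
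\end{abstract}

\maketitle

\section{Introduction and main results}

We are interested in the number of solutions of the critical problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=u^p&\text{in } D,\\
u>0&\text{in } D,\\
u=0&\text{on }\partial D,
\end{cases}
\qquad p=\frac{N+2}{N-2},
\end{equation}
where $D\subset\R^N$, $N\ge3$, is a smooth bounded domain. Solutions are classical up to the boundary; this includes all weak solutions in $H^1_0(D)$.

A solution defines a conformal metric $u^{4/(N-2)}dx^2$ of constant positive scalar curvature. Conformal invariance destroys compactness, and solvability depends on the shape of $D$. A star-shaped domain carries no solution \cite{Po}. An annulus carries a radial one \cite{KW}, which is unique among radial functions \cite{NN}. Coron showed that a small hole is enough, without any symmetry.

\medskip
\noindent\textbf{Theorem A} (\cite{Co})\textbf{.} \emph{Let $\Omega$ be a smooth bounded domain containing the origin. If $\e>0$ is small, then \eqref{P} has a solution in $D=\Omega\setminus\overline{B_\e}$.}
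\medskip

Bahri and Coron \cite{BC} extended this to all domains with nontrivial reduced $\mathbb Z_2$-homology. Solutions concentrating at one or several small holes were constructed and analyzed in \cite{Re,Le,LYY,MP}. If sign changes are allowed, the number of solutions tends to infinity as the hole shrinks \cite{GMP}.

Much less is known about upper bounds for the number of positive solutions. For subcritical exponents, uniqueness in convex planar domains was proved recently in \cite{BCDT,CLPZZ}. In \cite{GPY}, uniqueness and symmetry are transferred to perforated domains from a limit domain with a unique non-degenerate solution. This cannot work for \eqref{P}, because a star-shaped limit domain has no solution. Concentrating solutions of the Brezis--Nirenberg problem are counted in \cite{Gl,CLP}. For \eqref{P} in an annulus, the radial solution is non-degenerate outside a sequence of radii \cite[Proposition A.1]{GLPY}, and nonradial solutions bifurcate from it in thin annuli \cite{GGPS}. To our knowledge, it has remained open whether the solution of Theorem A is unique, even when $\Omega$ is a ball centered at the origin.

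In this paper we answer this question for all star-shaped domains and holes, and we count the solutions for clusters of holes. We call a set $E$ \emph{star-shaped} if $tE\subset E$ for $0\le t\le1$. Let $\Omega,\omega_1,\dots,\omega_k$ be smooth bounded star-shaped domains, let $q_1,\dots,q_k\in\R^N$ be distinct, and set
\begin{equation}\label{Deps}
D_\e:=\Omega\setminus\bigcup_{j=1}^k\big(\sqrt\e\,q_j+\e\overline{\omega_j}\big).
\end{equation}
Coron's problem is the case $k=1$, $q_1=0$. The \emph{bubbles} are
\[
U_z(x):=\alpha\Big(\frac{\mu}{\mu^2+|x-\xi|^2}\Big)^{\frac{N-2}2},\qquad z=(\mu,\xi)\in(0,\infty)\times\R^N,\qquad \alpha:=[N(N-2)]^{\frac{N-2}4}.
\]
For a smooth compact set $K$, let $W_K$ be the function that equals $1$ on $K$, is harmonic outside $K$ and vanishes at infinity. The normalized capacity of $K$ is $\kappa(K):=\lim_{|x|\to\infty}|x|^{N-2}W_K(x)$. Let $h_\Omega$ be harmonic in $\Omega$ and equal to $|x|^{2-N}$ on $\partial\Omega$. We put
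\[
\kappa_0:=h_\Omega(0),\qquad \kappa_j:=\kappa(\overline{\omega_j})\quad(1\le j\le k),
\]
so that $\kappa_0$ is a multiple of the Robin function of $\Omega$ at the origin, and
\begin{equation}\label{Phi}
\Phi(\mu,\xi):=\kappa_0\mu^{N-2}+\sum_{j=1}^k\kappa_j\Big(\frac{\mu}{\mu^2+|\xi-q_j|^2}\Big)^{N-2}.
\end{equation}
A solution $u$ is \emph{non-degenerate} if $0$ is not a Dirichlet eigenvalue of $-\Delta-pu^{p-1}$. Its \emph{Morse index} is the number of negative eigenvalues, counted with multiplicity.

Our first result concerns one hole.

\begin{Thm}\label{T1}
Let $k=1$ and $q_1=0$. For all small $\e>0$, problem \eqref{P} has exactly one solution $u_\e$ in $D_\e=\Omega\setminus\e\overline{\omega_1}$. It is non-degenerate and has Morse index $N+1$. Moreover,
\[
\big\|\nabla\big(u_\e-U_{(\mu_0\sqrt\e,0)}\big)\big\|_{L^2(\R^N)}\to0\quad\text{as }\e\to0,\qquad \mu_0:=(\kappa_1/\kappa_0)^{\frac1{2(N-2)}}.
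\]
\end{Thm}

Uniqueness forces $u_\e$ to inherit the symmetries of the domain. In particular:

\begin{Cor}
There is $\e_N>0$ such that for $\e<\e_N$ the radial solution is the only solution of \eqref{P} in the annulus $\{\e<|x|<1\}$.
\end{Cor}

By \cite{GGPS}, the smallness of $\e$ cannot be dropped. Theorem \ref{T1} is a special case of the following exact count.

\begin{Thm}\label{T2}
Assume that all critical points of $\Phi$ are non-degenerate. Then they form a finite set $\{z_1,\dots,z_m\}$, and for all small $\e>0$ problem \eqref{P} has exactly $m$ solutions $u_{\e,1},\dots,u_{\e,m}$ in $D_\e$. They satisfy
\[
\big\|\nabla\big(u_{\e,l}-U_{\sqrt\e\,z_l}\big)\big\|_{L^2(\R^N)}\to0\quad\text{as }\e\to0.
\]
Each $u_{\e,l}$ is non-degenerate, and its Morse index is one plus the Morse index of $\Phi$ at $z_l$.
\end{Thm}

The assumption on $\Phi$ holds for almost every $(\kappa_1,q_1)$; see Remark \ref{generic}. Here is a case with many holes in which the count is explicit.

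\begin{Cor}\label{C2}
Let $N=3$ and let $q_1,\dots,q_k$ be collinear. Fix $\kappa_1,\dots,\kappa_k$. For all but finitely many values of $\kappa_0$, problem \eqref{P} has exactly $k$ solutions in $D_\e$ when $\e$ is small. All of them are non-degenerate and have Morse index $4$.
\end{Cor}

The main difficulty is that nothing is known in advance about the energy of a solution, or about the number and the scales of its peaks. The next result removes this difficulty. It requires no assumption on $\Phi$.

\begin{Thm}\label{T3}
There are $M,\e_0>0$ such that every solution of \eqref{P} in $D_\e$, $\e<\e_0$, satisfies $u\le M\,U_{(\sqrt\e,0)}$. If $u_n$ are solutions in $D_{\e_n}$ and $\e_n\to0$, then along a subsequence
\[
\big\|\nabla\big(u_n-U_{\sqrt{\e_n}\,z}\big)\big\|_{L^2(\R^N)}\to0
\]
for some critical point $z$ of $\Phi$.
\end{Thm}

The threshold $\e_0$ comes from a compactness argument and is not explicit. We do not treat holes whose mutual distances are much larger than $\sqrt\e$. For holes at fixed positions, solutions with several peaks can exist \cite{Re,LYY}.

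To prove Theorem \ref{T3} we apply the method of moving spheres \cite{LZhu} around each hole, in an integral form as in \cite{Te}. Inside the largest admissible sphere the solution is stable, and a test function of the type used by Farina \cite{Fa} gives a universal bound there. If that sphere collapses, a sharp form of the argument behind Schoen's Harnack inequality (see \cite{LZha}) shows that the normalized solution converges to a function with a single pole. A Pohozaev identity rules this out.

The same identity, applied to the difference of two solutions or to an eigenfunction, produces the Hessian of $\Phi$. This use of local Pohozaev identities goes back to \cite{DLY}, and their formulation through radius-independent quadratic forms is taken from \cite{CGPY,GILY}. Here we evaluate the forms at the scale of the holes, on capacitary potentials. Eigenvalues near $p$ were analyzed for the slightly subcritical problem in \cite{GP}. For one hole, reduced functions like $\Phi$ appear in the constructions of \cite{MP,GMP}.

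Section \ref{s2} contains the preliminary facts and the Pohozaev identities. Theorem \ref{T3} is proved in Section \ref{s3}. Section \ref{s4} deals with non-degeneracy and the Morse index. In Section \ref{s5} we prove local uniqueness and existence, and deduce the remaining results. The computations near a hole are given in Appendix \ref{app}.

We write $a:=\frac{N-2}2$, $\sigma:=(N-2)|\mathbb S^{N-1}|$, $\Gamma(x):=\sigma^{-1}|x|^{2-N}$ and $B_r:=B_r(0)$. Functions with zero boundary values are extended by zero. Subsequences are not relabeled, and $C$ denotes positive constants independent of the index of a sequence.

\section{Known facts and basic computations}\label{s2}

\subsection{Rescaling}
Put $\delta:=\sqrt\e$, $K_j:=\overline{\omega_j}$ and $\Q:=\{q_1,\dots,q_k\}$. We replace $u$ by $\delta^au(\delta\,\cdot)$. From now on, a \emph{solution} is a solution of \eqref{P} in
\[
\D_\delta:=\delta^{-1}\Omega\setminus\bigcup_{j=1}^k(q_j+\delta K_j).
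\]
Along a sequence $\delta_n\to0$ we write $\D_n:=\D_{\delta_n}$.

The exterior of $\delta^{-1}\Omega$ will be treated as one more hole. Let $x^*:=x/|x|^2$, and let $f^*(x):=|x|^{2-N}f(x^*)$ be the Kelvin transform. The set $K_0:=\{0\}\cup\{x^*:x\notin\Omega\}$ is smooth, compact and star-shaped. Outside $K_0$ we have $W_{K_0}=h_\Omega^*$, so $\kappa(K_0)=\kappa_0$. We set
\[
f^{[0]}:=f^*,\qquad f^{[j]}:=f(q_j+\cdot)\quad(1\le j\le k).
\]
Fix $\Lambda$ with $\overline{B_{1/\Lambda}}\subset K_j\subset B_\Lambda$ for $0\le j\le k$. Fix $\rho>0$ such that the balls $\overline{B_{2\rho}(q_j)}$ are disjoint and lie in $B_{1/(2\rho)}$. If $u$ is a solution and $\delta$ is small, then each $u^{[j]}$ is Lipschitz in $B_{2\rho}$, vanishes on $\delta K_j$, and is a positive solution of $-\Delta u=u^p$ in $B_{2\rho}\setminus\delta K_j$.

Let $U:=U_{(1,0)}$, so that $U^*=U$, and let
\[
\|f\|_*:=\sup_{\R^N}|f|/U,\qquad dm:=U^{p+1}dx.
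\]
Under stereographic projection, $dm$ is a multiple of the volume of $\mathbb S^N$, and $\Gamma(x-y)/(U(x)U(y))$ is a multiple of the chordal distance to the power $2-N$. Fix $s>N/2$ and let $s'$ be its conjugate exponent. Then
\begin{equation}\label{green}
\sup_x\int\Big(\frac{\Gamma(x-y)}{U(x)U(y)}\Big)^{s'}dm(y)<\infty,\qquad\text{hence}\qquad \|\Gamma*g\|_*\le C\|g/U^p\|_{L^s(dm)}.
\end{equation}

\subsection{Linearization at a bubble}
We use the operators
\[
X_0:=x\cdot\nabla+a,\quad X_i:=\partial_{x_i};\qquad Y_0:=\mu\partial_\mu+\xi\cdot\nabla_\xi,\quad Y_i:=\partial_{\xi_i}\qquad(1\le i\le N).
\]
The fields $Y_0,\dots,Y_N$ form a frame on the parameter space, and $X_iU_z=-Y_iU_z$ for $0\le i\le N$.

\begin{Lem}[\cite{CGS}, \cite{BE}]\label{known}
The positive $C^2$ solutions of $-\Delta u=u^p$ in $\R^N$ are the bubbles $U_z$. The eigenvalues of $-\Delta\varphi=\lambda U_z^{p-1}\varphi$ in $D^{1,2}(\R^N)$ satisfy
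\[
\lambda_1=1,\qquad\lambda_2=\dots=\lambda_{N+2}=p<\lambda_{N+3},
\]
and $Y_0U_z,\dots,Y_NU_z$ form a basis of the eigenspace of $p$.
\end{Lem}

Define the matrices
\[
J_{il}(z):=\int_{\R^N}U_z^{p-1}\,Y_iU_z\,Y_lU_z\,dx,\qquad H_{il}(z):=Y_lY_i\Phi(z)\qquad(0\le i,l\le N).
\]
The matrix $J$ is positive definite. At a critical point, $H$ is the Hessian of $\Phi$ in our frame. Define also
\[
\mathcal B(f,g):=\sum_{j=0}^k\kappa_jf^{[j]}(0)\,g^{[j]}(0),\qquad\text{where } f^{[0]}(0):=\lim_{|x|\to\infty}|x|^{N-2}f(x).
\]
Then $\mathcal B(U_z,U_z)=\alpha^2\Phi(z)$. Let $\varphi=\sum_lb_lY_lU_z$. Since $X_i$ commutes with derivatives in $z$, differentiating gives
\begin{equation}\label{hess}
2\mathcal B(U_z,X_iU_z)=-\alpha^2Y_i\Phi(z),\qquad 2\mathcal B(\varphi,X_iU_z)+2\mathcal B(U_z,X_i\varphi)=-\alpha^2(Hb)_i.
\end{equation}

\begin{Lem}\label{lin}
Let $\delta_n\to0$, and let $\eta_n\in C^2(\overline{\D_n})$ satisfy
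\[
-\Delta\eta_n=V_n\eta_n\ \text{in }\D_n,\qquad\eta_n=0\ \text{on }\partial\D_n,\qquad\|\eta_n\|_*=1,\qquad|V_n|\le CU^{p-1}.
\]
Then no subsequence of $V_n\eta_n$ tends to $0$ a.e. Along a subsequence, $\eta_n\to\eta\not\equiv0$ in $C^1_{loc}(\R^N\setminus\Q)$. If $V_n\to V$ a.e., then $\eta\in D^{1,2}(\R^N)$ and $-\Delta\eta=V\eta$ in $\R^N$.
\end{Lem}

\begin{proof}
We have $|\eta_n|\le\Gamma*|V_n\eta_n|$, so \eqref{green} gives $1\le C\|V_n\eta_n/U^p\|_{L^s(dm)}$. The functions $V_n\eta_n/U^p$ are uniformly bounded, and the first claim follows by dominated convergence. The rest follows from interior estimates, the bound $|\eta|\le U$, and the removability of isolated singularities of bounded solutions.
\end{proof}

\subsection{Quadratic forms}
Let $X$ be a linear combination of $X_0,\dots,X_N$, and write $X=\vv\cdot\nabla+c$. Then $c=\frac aN\dv\vv=\frac1{p+1}\dv\vv$, and a direct computation gives
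\begin{equation}\label{div}
\dv\big(X\zeta\,\nabla\eta+X\eta\,\nabla\zeta-(\nabla\eta\cdot\nabla\zeta)\vv\big)=\Delta\eta\,X\zeta+\Delta\zeta\,X\eta.
\end{equation}
We call the outward flux of the vector field in \eqref{div} through a sphere the \emph{$X$-flux} of $(\eta,\zeta)$. For the sphere $\partial B_r$ and $X=X_0,\dots,X_N$, these are the forms
\begin{align*}
P_r(\eta,\zeta)&:=\int_{\partial B_r}\big(\partial_\nu\eta\,X_0\zeta+\partial_\nu\zeta\,X_0\eta-r\,\nabla\eta\cdot\nabla\zeta\big)\,dS\in\R,\\
Q_r(\eta,\zeta)&:=\int_{\partial B_r}\big(\partial_\nu\eta\,\nabla\zeta+\partial_\nu\zeta\,\nabla\eta-(\nabla\eta\cdot\nabla\zeta)\nu\big)\,dS\in\R^N.
\end{align*}
They do not depend on $r$ in a range where $\eta$ and $\zeta$ are harmonic. With $\hat\eta(t,\vartheta):=e^{at}\eta(e^t\vartheta)$ one finds
\[
P_{e^t}(\eta,\zeta)=\int_{\mathbb S^{N-1}}\big(\hat\eta_t\hat\zeta_t-\nabla_\vartheta\hat\eta\cdot\nabla_\vartheta\hat\zeta-a^2\hat\eta\hat\zeta\big)\,d\vartheta.
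\]
Therefore
\begin{equation}\label{inv}
P_{1/r}(\eta,\zeta)=P_r(\eta^*,\zeta^*),\qquad P_{\tau r}(\eta,\zeta)=\tau^{N-2}P_r\big(\eta(\tau\,\cdot),\zeta(\tau\,\cdot)\big).
\end{equation}

Let $K$ be one of the sets $K_j$, let $d_n\to0$, and let $R>0$ be fixed. We say that a sequence $\eta_n\in C(\overline{B_R})$ is \emph{regular}, with holes $d_nK$ and limit $\eta$, if:
\begin{itemize}
\item $\eta_n=0$ on $d_nK$, and $\eta_n$ is $C^2$ up to the boundary in $B_R\setminus d_nK$;
\item $|\eta_n|+|\Delta\eta_n|\le C$ in $B_R\setminus d_nK$, and $\eta_n\to\eta$ a.e.
\end{itemize}

\begin{Lem}\label{hole}
Let $\eta_n$ and $\zeta_n$ be regular, with limits $\eta$ and $\zeta$.

\emph{(i)} We have $\eta_n=h_n-s_n$, where $h_n$ is bounded in $C^{1,1/2}(\overline{B_{R/2}})$ and converges to $\eta$ in $C^1(\overline{B_{R/2}})$, and $|s_n|\le C(d_n/|x|)^{N-2}$. If $\eta_n\ge0$, then $s_n\ge0$.

\emph{(ii)} Let $r_n:=2\Lambda d_n$. Then $|\eta_n|+d_n|\nabla\eta_n|\le C$ on $\partial B_{r_n}$, and
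\begin{align}
P_{r_n}(\eta_n,\zeta_n)&=2a\sigma\kappa(K)\,d_n^{N-2}\big(\eta(0)\zeta(0)+o(1)\big),\label{Pf}\\
Q_{r_n}(\eta_n,\zeta_n)&=\sigma\kappa(K)\,d_n^{N-2}\big(\nabla(\eta\zeta)(0)+o(1)\big).\label{Qf}
\end{align}
\end{Lem}

The proof is in Appendix \ref{app}. We also allow empty holes, and then put $d_n:=0$. In that case (i) holds with $s_n=0$, by interior estimates.

\subsection{Pohozaev-type identities}
Let $\delta_n\to0$, $r_n:=2\Lambda\delta_n$ and
\[
\A_n:=B_{1/r_n}\setminus\bigcup_{j=1}^k\overline{B_{r_n}(q_j)}\subset\D_n.
\]
The \emph{$j$-th sphere} of $\partial\A_n$ is $\partial B_{r_n}(q_j)$ for $j\ge1$, and $\partial B_{1/r_n}$ for $j=0$.

Consider $\eta_n\in C^2(\overline{\D_n})$ vanishing on $\partial\D_n$, with $\eta_n\to\eta$ a.e. We call this sequence \emph{admissible} if, for every $0\le j\le k$, the sequence $\eta_n^{[j]}$ is regular in some fixed ball, with holes $\delta_nK_j$. This holds in particular if $|\eta_n|\le CU$ and $|\Delta\eta_n|\le CU^p$ in $\D_n$.

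\begin{Prop}\label{poh}
If $\eta_n$ and $\zeta_n$ are admissible, with limits $\eta$ and $\zeta$, then
\begin{equation}\label{main}
\int_{\A_n}\big(\Delta\eta_n\,X\zeta_n+\Delta\zeta_n\,X\eta_n\big)\,dx=-\sigma\delta_n^{N-2}\big(\mathcal B(\eta,X\zeta)+\mathcal B(\zeta,X\eta)+o(1)\big).
\end{equation}
The $X$-flux through the $j$-th sphere is $O(\delta_n^{N-2})$ as soon as $\eta_n^{[j]}$ and $\zeta_n^{[j]}$ are regular for this one index $j$.
\end{Prop}

\begin{proof}
By \eqref{div}, the left side is the flux through the $0$-th sphere minus the fluxes through the others. By linearity we may take $X=X_i$.

Let $j\ge1$. Since $X_0=\big((x-q_j)\cdot\nabla+a\big)+q_j\cdot\nabla$, formulas \eqref{Pf} and \eqref{Qf} show that the flux through the $j$-th sphere is
\[
\sigma\kappa_j\delta_n^{N-2}\big((\eta X\zeta+\zeta X\eta)(q_j)+o(1)\big).
\]

Let $j=0$. The limit $\eta^*$ is $C^1$ near the origin, so $(X_0\eta)^{[0]}(0)=-a\eta^*(0)$ and $(X_i\eta)^{[0]}(0)=0$ for $i\ge1$. The same holds for $\zeta$. By \eqref{inv} and \eqref{Pf}, the $X_0$-flux is
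\[
2a\sigma\kappa_0\delta_n^{N-2}\big(\eta^*(0)\zeta^*(0)+o(1)\big).
\]
Lemma \ref{hole}(ii), applied to $\eta_n^*$ and $\zeta_n^*$, gives $|\nabla\eta_n|+|\nabla\zeta_n|\le C\delta_n^{N-1}$ on $\partial B_{1/r_n}$. So the $X_i$-flux is $O(\delta_n^{N-1})$ for $i\ge1$. Adding up gives \eqref{main}.
\end{proof}

The nonlinear terms on the left of \eqref{main} will be handled with the identities
\begin{equation}\label{nl}
u^pXu=\tfrac1{p+1}\dv(u^{p+1}\vv),\qquad pu^{p-1}\varphi\,Xu+u^pX\varphi=\dv(u^p\varphi\,\vv),
\end{equation}
together with the bound
\begin{equation}\label{small}
\int_{S}g\,\vv\cdot\nu\,dS=O(\delta_n^{N-1})\quad\text{if $S$ is a sphere of $\partial\A_n$ and $|g|\le CU^{p+1}$ on $S$.}
\end{equation}
We shall also use that, by interior gradient estimates,
\begin{equation}\label{grad}
|u|\le CU,\ \ |\Delta u|\le CU^p\ \text{ in }\D_n\quad\Longrightarrow\quad|Xu|\le CU\Big(1+\sum_{j=1}^k|x-q_j|^{-1}\Big)\ \text{ in }\A_n.
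\end{equation}

\section{The asymptotic behavior of the solutions}\label{s3}

\subsection{Moving spheres around a hole}
Let $E$ be empty, or let $E=dK_j\subset B_{R/2}$. Let $u$ be Lipschitz in $\overline{B_R}$, zero on $E$, and a positive solution of $-\Delta u=u^p$ in $\overline{B_R}\setminus E$. Define
\[
u_t(x):=\Big(\frac t{|x|}\Big)^{N-2}u\Big(\frac{t^2x}{|x|^2}\Big),\qquad \tau(u):=\sup\big\{\tau<R:\ u_t<u\text{ on }\partial B_R\text{ for all }0<t\le\tau\big\}.
\]
Clearly $\tau(u)>0$.

\begin{Lem}\label{ms}
Write $\tau=\tau(u)$.

\emph{(i)} If $\tau<R$, then $u_\tau=u$ at some point of $\partial B_R$. If $E=dK_j$, then $\tau^2\ge Rd/\Lambda$.

\emph{(ii)} $u_\tau\le u$ in $B_R\setminus B_\tau$.

\emph{(iii)} $u^{p-1}\le C_0\tau^{-2}$ in $B_{2\theta\tau}$, where $C_0>0$ and $\theta\in(0,\frac12)$ depend only on $N$ and satisfy $C_0\theta^2\le N$.
\end{Lem}

\begin{proof}
The first part of (i) follows from continuity. The second holds because $u_t=0$ on $\partial B_R$ when $t^2/R\le d/\Lambda$.

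\smallskip
\noindent\emph{Proof of} (ii). For $0<t<\tau$ let $S_t:=\{t<|x|<R:\ u_t(x)>u(x)\}$. If $x\in E$ and $|x|>t$, then $t^2x/|x|^2\in E$ by star-shapedness, and so $u_t(x)=0$. Hence $S_t\cap E=\emptyset$, and both $u$ and $u_t$ are positive solutions in $S_t$. The function $g:=u_t-u$ belongs to $H^1_0(S_t)$. By the H\"older and Sobolev inequalities,
\[
\int_{S_t}|\nabla g|^2\le p\int_{S_t}u_t^{p-1}g^2\le C_N\Big(\int_{S_t}u_t^{p+1}\Big)^{2/N}\int_{S_t}|\nabla g|^2.
\]
Thus, for some $c_N>0$,
\begin{equation}\label{alt}
\text{either}\quad S_t=\emptyset\quad\text{or}\quad\int_{S_t}u_t^{p+1}\ge c_N.
\end{equation}
The last integral is at most $\int_{B_t}u^{p+1}$. So the set $I:=\{t\in(0,\tau):S_t=\emptyset\}$ contains all small $t$. It is closed in $(0,\tau)$.

Let $t_0\in I$. We claim that
\begin{equation}\label{strict}
u_{t_0}<u\quad\text{in }B_R\setminus(\overline{B_{t_0}}\cup E).
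\end{equation}
Suppose that equality holds at a point $x$ of this set. The ray going outward from $x$ does not meet $E$, so $u>0$ on it. Near each point of the ray where equality holds, both functions are positive solutions, and the strong maximum principle makes them equal nearby. Equality therefore propagates up to $\partial B_R$. This contradicts $t_0<\tau$, and \eqref{strict} follows.

By \eqref{strict}, the characteristic function of $S_t$ tends to $0$ a.e.\ as $t\to t_0$. By \eqref{alt}, $I$ is open. Hence $I=(0,\tau)$, which gives (ii).

\smallskip
\noindent\emph{Proof of} (iii). Let $x\notin E$ and $0<|x|=t<\tau$. Hopf's lemma and \eqref{strict} give
\[
0<\partial_r(u-u_t)(x)=\tfrac2t\,X_0u(x).
\]
So $X_0u$ is a positive solution of the linearized equation in $B_\tau\setminus E$. Consequently
\[
p\int u^{p-1}\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1_0(B_\tau\setminus E).
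\]
Take $\varphi=u\chi^{N/2}$, where $\chi\ge0$ is Lipschitz and vanishes on $\partial B_\tau$. Using the equation and then H\"older's inequality, we get
\[
(p-1)\int u^{p+1}\chi^N\le\frac{N^2}4\int u^2\chi^{N-2}|\nabla\chi|^2\le\frac{N^2}4\Big(\int u^{p+1}\chi^N\Big)^{\frac{N-2}N}\Big(\int|\nabla\chi|^N\Big)^{\frac2N}.
\]
With $\chi=\min\{1,\log(\tau/|x|)/\log L\}$ and $L>1$, this becomes
\[
\int_{B_{\tau/L}}u^{p+1}\le C_N(\log L)^{1-N}.
\]
Now $-\Delta u\le u^p$ holds weakly in the whole ball $B_R$. Choose $L=L(N)$ large, and dilate $B_{\tau/L}$ to the unit ball. Since $\int u^{p+1}$ is small, testing with $u^p$ times the square of a cutoff bounds $u$ in $L^{(p+1)^2/2}_{loc}$. Thus $u^{p-1}$ is bounded in $L^{N(p+1)/4}_{loc}$, and $N(p+1)/4>N/2$. The local maximum principle \cite[Theorem 8.17]{GT} gives $u\le C_N\tau^{-a}$ in $B_{\tau/(2L)}$. Since $a(p-1)=2$, this proves (iii) for small $\theta$.
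\end{proof}

\begin{Lem}\label{core}
Let $f_n$ be functions as in Lemma \ref{ms}, with $R$ fixed, and with holes that are either empty or equal to $d_nK_j$ with $d_n\to0$. Put $\tau_n:=\tau(f_n)$. Along a subsequence there are $\gamma_n>0$ such that
\[
v_n(y):=f_n(\tau_ny)/\gamma_n
\]
is regular in $B_\theta$, with holes $(d_n/\tau_n)K_j$ and a limit $v$ satisfying $v(0)=1$. Moreover, $v_n\ge1/C$ in $B_\theta\setminus B_{\theta/2}$, and
\begin{equation}\label{two}
1-C|y|-C\Big(\frac{d_n}{\tau_n|y|}\Big)^{N-2}\le v_n(y)\le1+C|y|\qquad\text{for }0<|y|\le\theta/2.
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{ms}(i), $d_n/\tau_n\to0$. Let $\bar v_n$ be the multiple of $f_n(\tau_n\,\cdot)$ whose minimum on $\partial B_\theta$ is $1$. Off the hole, it solves $-\Delta\bar v_n=V_n\bar v_n$ in $B_{2\theta}$ with $0\le V_n\le C_0$. Harnack's inequality in $B_{2\theta}\setminus\overline{B_{\theta/2}}$ gives $\bar v_n\le C$ on $\partial B_\theta$. The maximum principle for subsolutions then gives
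\[
\sup_{B_\theta}\bar v_n\le C+\frac{C_0\theta^2}{2N}\sup_{B_\theta}\bar v_n.
\]
So $\bar v_n$ is bounded, and a subsequence is regular.

Since $\bar v_n$ is superharmonic off the hole, $\bar v_n(y)\ge1-(\Lambda d_n/(\tau_n|y|))^{N-2}$ in $B_\theta\setminus\{0\}$. Hence its limit is at least $1$. Write $\bar v_n=h_n-s_n$ as in Lemma \ref{hole}(i), and take $v_n:=\bar v_n/h_n(0)$. All the claims follow from that lemma.
\end{proof}

\subsection{The uniform bound}

\begin{Prop}\label{bound}
There is $M$ such that every solution in $\D_\delta$ satisfies $\|u\|_*\le M$ when $\delta$ is small.
\end{Prop}

\begin{proof}
Let $u_n$ be solutions in $\D_n$, with $\delta_n\to0$. It suffices to find a subsequence on which $\|u_n\|_*$ is bounded.

Fix a closed ball $B'\subset\R^N\setminus\Q$, and put
\[
m_n:=\int_{B'}u_n,\qquad w_n:=u_n/m_n.
\]
On each compact subset of the connected set $\R^N\setminus\Q$, the functions $w_n$ are positive and superharmonic for large $n$. By the compactness theorem for such functions \cite[Theorem 4.1.9]{Ho}, a subsequence converges in $L^1_{loc}(\R^N\setminus\Q)$ and a.e.\ to a superharmonic function $w\ge0$ with $\int_{B'}w=1$. The mean value inequality gives
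\begin{equation}\label{lsc}
w(x)\le\liminf_nw_n(x_n)\qquad\text{whenever }x_n\to x\notin\Q.
\end{equation}
Points are removable for superharmonic functions that are bounded below. So $w$ and $w^*$ extend to positive superharmonic functions on $\R^N$.

We shall apply Lemmas \ref{ms} and \ref{core} to two kinds of sequences:
\begin{itemize}
\item[(a)] $f_n=u_n^{[j]}$ for some $0\le j\le k$, with $R=\rho$ and $d_n=\delta_n$;
\item[(b)] $f_n=u_n(x_n+\cdot)$ with $x_n\to x_\infty\notin\Q$, with $R=\frac12\operatorname{dist}(x_\infty,\Q)$ and empty holes.
\end{itemize}
The limit $\hat w$ of $f_n/m_n$ is $w^{[j]}$ in case (a) and $w(x_\infty+\cdot)$ in case (b).

\medskip
\noindent\textbf{Step 1.} \emph{If $\tau_n=\tau(f_n)\to0$, then along a subsequence}
\begin{equation}\label{pole}
A_n:=\frac{\gamma_n\tau_n^{N-2}}{m_n}\to A\in(0,\infty),\qquad\text{\emph{and}}\qquad\hat w(x)=A|x|^{2-N}\ \text{ \emph{in} }\R^N.
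\end{equation}

We have
\[
\frac{(f_n)_{\tau_n}(x)}{m_n}=A_n|x|^{2-N}\,v_n\Big(\frac{\tau_nx}{|x|^2}\Big).
\]
Fix $0<|x|<R$. By Lemma \ref{ms}(ii), \eqref{two} and the bound $d_n\le C\tau_n^2$,
\begin{equation}\label{low}
f_n(x)/m_n\ge A_n\big((1-o(1))|x|^{2-N}-C\big),
\end{equation}
where $C$ does not depend on $x$. Choosing a small $x$ at which the left side has a finite limit, we see that $A_n$ is bounded. We may assume that $A_n\to A\ge0$.

By Lemma \ref{ms}(i), there are $y_n\in\partial B_R$ with $f_n(y_n)=(f_n)_{\tau_n}(y_n)$. We may assume that $y_n\to y$. The upper bound in \eqref{two} and \eqref{lsc} give $\hat w(y)\le AR^{2-N}$. In particular $A>0$.

By \eqref{low}, the function $\hat w-A|x|^{2-N}$ is bounded below near the origin. So it extends to a superharmonic function on $\R^N$. Its lower limit at infinity is nonnegative, hence it is nonnegative. It vanishes at $y$, so it vanishes identically.

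\medskip
\noindent\textbf{Step 2.} \emph{In case} (a)\emph{, if $\tau_n$ stays away from $0$, then $u_n^{[j]}$ is bounded and $w_n^{[j]}$ is regular in a fixed ball.}

The first claim is Lemma \ref{ms}(iii). The lower bound for $v_n$ in Lemma \ref{core} gives
\[
\gamma_n\le C\int_{B_{\theta\tau_n}\setminus B_{\theta\tau_n/2}}u_n^{[j]}\le Cm_n,
\]
because these annuli stay in a compact subset of $\overline{B_\rho}\setminus\{0\}$. Hence $w_n^{[j]}=(\gamma_n/m_n)\,v_n(\cdot/\tau_n)$ is regular.

\medskip
\noindent\textbf{Step 3.} \emph{For every $0\le j\le k$, the radii $\tau(u_n^{[j]})$ stay away from $0$.}

We may assume that these $k+1$ sequences converge. If the $j$-th limit is zero, then Step 1 shows that $w=A|x-q_j|^{2-N}$ when $j\ge1$, and that $w\equiv A$ when $j=0$. So at most one limit is zero.

Suppose that the $j$-th limit is zero. Put $q_0:=0$ and $X:=(x-q_j)\cdot\nabla+a$. By \eqref{div} and \eqref{nl}, the vector field
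\[
2\,Xu_n\nabla u_n-|\nabla u_n|^2\vv+\tfrac2{p+1}u_n^{p+1}\vv
\]
is divergence free in $\A_n$. By Step 2, Proposition \ref{poh} and \eqref{small}, its flux through the $i$-th sphere is $O(\delta_n^{N-2}m_n^2)$ for every $i\ne j$. Here we wrote $u_n^{p+1}=m_n^2u_n^{p-1}w_n^2$. Therefore the same bound holds for its flux through the $j$-th sphere.

On the $j$-th sphere $\vv\cdot\nu>0$. So by \eqref{inv}, Lemma \ref{core} and \eqref{Pf}, this flux is at least
\[
P_{r_n}\big(u_n^{[j]},u_n^{[j]}\big)=\tau_n^{N-2}\gamma_n^2\,P_{r_n/\tau_n}(v_n,v_n)=2a\sigma\kappa_j\,\delta_n^{N-2}\gamma_n^2\,(1+o(1)).
\]
It follows that $\gamma_n\le Cm_n$. Since $\tau_n\to0$, this contradicts \eqref{pole}.

\medskip
\noindent\textbf{Step 4.} \emph{The norms $\|u_n\|_*$ are bounded.}

By Steps 2 and 3, $w_n$ is admissible, and $u_n\le CU$ in fixed neighborhoods of $\Q$ and of infinity. If the claim fails, then along a subsequence $u_n(x_n)\to\infty$ with $x_n\to x_\infty\notin\Q$. Lemma \ref{ms}(iii) forces $\tau_n\to0$ in case (b). By Step 1, $w=A|x-x_\infty|^{2-N}$.

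Apply \eqref{main} with $\eta_n=\zeta_n=w_n$ and $X=(x-x_\infty)\cdot\nabla+a$. By \eqref{nl} and \eqref{small}, the left side is
\[
-\frac2{p+1}\int_{\A_n}\dv\big(u_n^{p-1}w_n^2\,\vv\big)=O(\delta_n^{N-1}).
\]
Hence $\mathcal B(w,Xw)=0$. But $Xw=-aw$ and $\mathcal B(w,w)>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
The pointwise bound is Proposition \ref{bound} in the original variables. Let $u_n$ be solutions in $\D_n$. A subsequence converges in $C^1_{loc}(\R^N\setminus\Q)$ to a bounded nonnegative solution, which extends to $\R^N$. Lemma \ref{lin}, with $\eta_n=u_n/\|u_n\|_*$ and $V_n=u_n^{p-1}$, shows that the limit is not zero. By Lemma \ref{known} it is a bubble $U_z$. By dominated convergence,
\[
\int|\nabla u_n|^2=\int u_n^{p+1}\to\int U_z^{p+1}=\int|\nabla U_z|^2.
\]
So $u_n\to U_z$ in $D^{1,2}(\R^N)$.

The sequence $u_n$ is admissible. For $\eta_n=\zeta_n=u_n$, the left side of \eqref{main} is $O(\delta_n^{N-1})$ by \eqref{nl} and \eqref{small}. Hence $\mathcal B(U_z,X_iU_z)=0$ for all $i$. By \eqref{hess}, $z$ is a critical point of $\Phi$. \qed

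\section{Non-degeneracy and Morse index of the solutions}\label{s4}

From now on, $u_n\to U_z$ means convergence in $D^{1,2}(\R^N)$. For solutions in $\D_n$, Proposition \ref{bound} shows that this implies $u_n\le MU$ and convergence in $C^1_{loc}(\R^N\setminus\Q)$.

\begin{Prop}\label{nondeg}
Let $u_n$ be solutions in $\D_n$ with $u_n\to U_z$, where $z$ is a non-degenerate critical point of $\Phi$. For large $n$, the solution $u_n$ is non-degenerate, and its Morse index is one plus the number of negative eigenvalues of $H(z)$.
\end{Prop}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Let $\lambda_{1,n}\le\lambda_{2,n}\le\cdots$ be the eigenvalues of $-\Delta\varphi=\lambda u_n^{p-1}\varphi$ in $H^1_0(\D_n)$. Choose eigenfunctions $\varphi_{l,n}$ that are orthogonal for the weight $u_n^{p-1}$, with $\|\varphi_{l,n}\|_*=1$. The Morse index is the number of eigenvalues below $p$, and non-degeneracy means that $p$ is not an eigenvalue.

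\medskip
\noindent\textbf{Step 1.} \emph{For each $l$, $\lambda_{l,n}\to\lambda_l$.}

The space $C_c^\infty(\R^N\setminus\Q)$ is dense in $D^{1,2}(\R^N)$, so the min-max principle gives $\limsup_n\lambda_{l,n}\le\lambda_l$. By Lemma \ref{lin}, along a subsequence each $\varphi_{l,n}$ converges to an eigenfunction $\varphi_l\ne0$ of the limit problem, with eigenvalue $\lim_n\lambda_{l,n}$. By dominated convergence, the $\varphi_l$ are orthogonal for the weight $U_z^{p-1}$. Hence $\lim_n\lambda_{l,n}\ge\lambda_l$.

\medskip
\noindent\textbf{Step 2.} \emph{The sign of $\lambda_{l,n}-p$ for $2\le l\le N+2$.}

By Lemma \ref{known}, $\varphi_l=\sum_ib^l_i\,Y_iU_z$, where the $N+1$ vectors $b^l$ form a $J$-orthogonal basis of $\R^{N+1}$. By \eqref{nl},
\[
\Delta\varphi_{l,n}\,X_iu_n+\Delta u_n\,X_i\varphi_{l,n}=-\dv(u_n^p\varphi_{l,n}\vv)-(\lambda_{l,n}-p)\,u_n^{p-1}\varphi_{l,n}X_iu_n.
\]
By \eqref{grad} and dominated convergence,
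\[
\int_{\A_n}u_n^{p-1}\varphi_{l,n}X_iu_n\to-(Jb^l)_i.
\]
Now \eqref{main}, \eqref{small} and \eqref{hess} give
\[
(\lambda_{l,n}-p)\big(Jb^l+o(1)\big)=\frac{\sigma\alpha^2}2\,\delta_n^{N-2}\big(Hb^l+o(1)\big).
\]
Since $Jb^l\ne0$, the numbers $\delta_n^{2-N}(\lambda_{l,n}-p)$ converge to some $t_l$, and
\[
t_l\,Jb^l=\frac{\sigma\alpha^2}2\,Hb^l.
\]
Thus the basis $b^l$ diagonalizes the quadratic form $H$. As $H$ is invertible, no $t_l$ is zero. By Sylvester's law of inertia, the number of negative $t_l$ equals the number of negative eigenvalues of $H$. Finally, $\lambda_{1,n}<p<\lambda_{N+3,n}$ for large $n$ by Step 1.
\end{proof}

\section{Local uniqueness and the number of solutions}\label{s5}

\begin{Prop}\label{uniq}
Let $u_n$ and $\tilde u_n$ be solutions in $\D_n$ that both converge to $U_z$, where $z$ is a non-degenerate critical point of $\Phi$. Then $u_n\equiv\tilde u_n$ for large $n$.
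\end{Prop}

\begin{proof}
Suppose that $t_n:=\|u_n-\tilde u_n\|_*>0$ along a subsequence. Put
\[
\eta_n:=\frac{u_n-\tilde u_n}{t_n},\qquad\zeta_n:=u_n+\tilde u_n.
\]
Then $-\Delta\eta_n=V_n\eta_n$, where
\[
V_n:=p\int_0^1\big(tu_n+(1-t)\tilde u_n\big)^{p-1}dt\le CU^{p-1},\qquad V_n\to pU_z^{p-1}\ \text{ a.e.}
\]
By Lemmas \ref{lin} and \ref{known}, a subsequence of $\eta_n$ converges to $\varphi=\sum_lb_lY_lU_z$ with $b\ne0$. Both $\eta_n$ and $\zeta_n$ are admissible. By \eqref{nl},
\[
\Delta\eta_n\,X\zeta_n+\Delta\zeta_n\,X\eta_n=\frac2{t_n}\big(\Delta u_n\,Xu_n-\Delta\tilde u_n\,X\tilde u_n\big)=-\frac2{p+1}\dv\Big(\frac{u_n^{p+1}-\tilde u_n^{p+1}}{t_n}\,\vv\Big).
\]
The last quotient is bounded by $CU^{p+1}$. So \eqref{small} and \eqref{main} give
\[
\mathcal B(\varphi,X_iU_z)+\mathcal B(U_z,X_i\varphi)=0\qquad(0\le i\le N).
\]
By \eqref{hess} this means $Hb=0$, a contradiction.
\end{proof}

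Existence follows from a standard Lyapunov--Schmidt reduction, with the reduced equation computed by Proposition \ref{poh}.

\begin{Prop}\label{exist}
Let $z_0$ be a non-degenerate critical point of $\Phi$. For all small $\delta$ there is a solution $u_\delta$ in $\D_\delta$, and $u_\delta\to U_{z_0}$ as $\delta\to0$.
\end{Prop}

\begin{proof}
Let $Z$ be a closed ball centered at $z_0$ that contains no other critical point.

\medskip
\noindent\textbf{Step 1.} \emph{The projected problem.}

Consider the Banach spaces
\[
\mathcal E:=\{u:u/U\in L^{ps}(dm)\},\qquad\mathcal F:=\{g:g/U^p\in L^s(dm)\}.
\]
The map $u\mapsto u_+^p$ is $C^1$ from $\mathcal E$ to $\mathcal F$. Let $G_\delta$ be the Green function of $\D_\delta$, extended by zero, and let $\mathcal G_\delta$ be the corresponding integral operator. Put $\mathcal G_0:=\Gamma*$. On the sphere, $\mathcal G_0$ inverts the conformal Laplacian, so it is compact from $\mathcal F$ to $\mathcal E$. For $x,y\notin\Q$ and small $\delta$, the maximum principle gives
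\[
0\le\Gamma(x-y)-G_\delta(x,y)\le C_y\,\delta^{N-2}\Big(1+\sum_{j=1}^k|x-q_j|^{2-N}\Big).
\]
By H\"older's inequality, \eqref{green} and dominated convergence, $\mathcal G_\delta\to\mathcal G_0$ in the operator norm from $\mathcal F$ to $\mathcal E$.

For $z\in Z$ we look for $(u,\beta)\in\mathcal E\times\R^{N+1}$ such that
\begin{equation}\label{proj}
u-\mathcal G_\delta\Big(u_+^p+\sum_l\beta_lU_z^{p-1}Y_lU_z\Big)=0,\qquad\int U_z^{p-1}(u-U_z)\,Y_iU_z=0\quad(0\le i\le N).
\end{equation}
For $\delta=0$, the pair $(U_z,0)$ is a solution. The derivative of the left sides of \eqref{proj} at this pair is a compact perturbation of the identity. If $(\varphi,\beta)$ is in its kernel, then $\|\varphi\|_*<\infty$ and
\[
-\Delta\varphi-pU_z^{p-1}\varphi=\sum_l\beta_lU_z^{p-1}Y_lU_z.
\]
Testing with $Y_iU_z$ gives $J\beta=0$, so $\beta=0$. Lemma \ref{known} and the orthogonality conditions then give $\varphi=0$. So the derivative is invertible, and it depends continuously on $z\in Z$.

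For small $\delta$, the contraction principle now gives solutions $(u_{\delta,z},\beta_{\delta,z})$ of \eqref{proj}. They depend continuously on $z$, and they converge to $(U_z,0)$ uniformly in $z\in Z$ as $\delta\to0$. By \eqref{green} and elliptic regularity, $u_{\delta,z}\in C^2(\overline{\D_\delta})$, $|u_{\delta,z}|\le CU$ and $|\Delta u_{\delta,z}|\le CU^p$.

\medskip
\noindent\textbf{Step 2.} \emph{The reduced equation.}

Let $\delta_n\to0$ and $z_n\to z$ in $Z$. Then $u_n:=u_{\delta_n,z_n}$ converges to $U_z$ in $C^1_{loc}(\R^N\setminus\Q)$ and is admissible. Apply \eqref{main} with $\eta_n=\zeta_n=u_n$. Using \eqref{nl}, \eqref{small} and \eqref{grad} on the left and \eqref{hess} on the right, we obtain
\[
2\big(J(z)+o(1)\big)\beta_{\delta_n,z_n}=\sigma\alpha^2\delta_n^{N-2}\big((Y_i\Phi(z))_{i=0}^N+o(1)\big).
\]
Therefore
\[
\delta^{2-N}\beta_{\delta,z}\to\frac{\sigma\alpha^2}2\,J(z)^{-1}\big(Y_i\Phi(z)\big)_{i=0}^N\qquad\text{uniformly in }z\in Z.
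\]
The limit vanishes only at $z_0$, where its derivative is invertible. By Brouwer's degree, for small $\delta$ there is $z_\delta\in Z$ with $\beta_{\delta,z_\delta}=0$, and necessarily $z_\delta\to z_0$.

The function $u_\delta:=u_{\delta,z_\delta}$ is nonzero and equals $\mathcal G_\delta((u_\delta)_+^p)$. So it is positive in $\D_\delta$ and is a solution. It converges to $U_{z_0}$ in $\mathcal E$, and hence in $D^{1,2}(\R^N)$ by Theorem \ref{T3}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
By Propositions \ref{exist} and \ref{bound}, every critical point $z=(\mu,\xi)$ satisfies $U_z\le MU$. Evaluating at $x=\xi$ and at infinity gives $1+|\xi|^2\le C\mu$ and $\mu\le C$. So the critical set is compact. It is also discrete, hence finite.

Choose disjoint balls in $D^{1,2}(\R^N)$ centered at $U_{z_1},\dots,U_{z_m}$. By Theorem \ref{T3}, every solution lies in one of them when $\delta$ is small, and the solutions in the $l$-th ball converge to $U_{z_l}$ as $\delta\to0$. For small $\delta$, each ball contains at least one solution by Proposition \ref{exist}, and at most one by Proposition \ref{uniq}. The remaining assertions follow from Proposition \ref{nondeg}.
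\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
For $k=1$ and $q_1=0$, the gradient $\nabla_\xi\Phi$ vanishes only on $\{\xi=0\}$. There $\nabla_\xi^2\Phi$ is negative definite and the mixed derivatives vanish. The function
\[
\Phi(\mu,0)=\kappa_0\mu^{N-2}+\kappa_1\mu^{2-N}
\]
has the single critical point $\mu_0$, which is a non-degenerate minimum. So $\Phi$ has exactly one critical point, and it is non-degenerate with Morse index $N$. Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C2}}]
After a rigid motion of the variable $\xi$, we may assume that $q_j=(t_j,0,0)$. As in the previous proof, all critical points satisfy $\xi_2=\xi_3=0$. There the Hessian in $(\xi_2,\xi_3)$ is negative definite, and its mixed entries with $(\mu,\xi_1)$ vanish.

On the half-plane $\xi_2=\xi_3=0$ put $\zeta=\xi_1+i\mu$. Since $N=3$,
\[
\Phi=\operatorname{Im}f(\zeta),\qquad f(\zeta):=\kappa_0\zeta-\sum_{j=1}^k\frac{\kappa_j}{\zeta-t_j},\qquad f'(\zeta)=\kappa_0+\sum_{j=1}^k\frac{\kappa_j}{(\zeta-t_j)^2}.
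\]
The function $f'$ has $2k$ zeros, none of them real, and they come in conjugate pairs. They are simple unless $-\kappa_0$ is one of the finitely many critical values of the last sum. Outside these cases, $\operatorname{Im}f$ has exactly $k$ critical points in the upper half-plane, and they are non-degenerate saddles. So $\Phi$ has exactly $k$ critical points, all non-degenerate with Morse index $3$. Theorem \ref{T2} applies.
\end{proof}

\begin{Rem}\label{generic}
\emph{Let $\Phi_1$ be the term $j=1$ in \eqref{Phi}, and let $y=(\xi-q_1)/\mu$. Then
\[
\mu\nabla_{(\mu,\xi)}\Phi_1=(N-2)\,\Phi_1\,\frac{(|y|^2-1,\,-2y)}{1+|y|^2}.
\]
The last factor is an inverse stereographic projection of $y$, and $\Phi_1$ is proportional to $\kappa_1$. So for each fixed $z$, the map $(\kappa_1,q_1)\mapsto\nabla\Phi(z)$ is a local diffeomorphism. By the parametric transversality theorem, all critical points of $\Phi$ are non-degenerate for almost every $(\kappa_1,q_1)$. Note that $\kappa_1$ can be varied by dilating $\omega_1$.}
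\end{Rem}

\appendix
\section{Proof of Lemma \ref{hole}}\label{app}

\noindent\emph{Proof of} (i). Let $\nu$ be the outer normal of $d_nK$, and define
\[
s_n(x):=\int_{\partial(d_nK)}\Gamma(x-y)\,\partial_\nu\eta_n(y)\,dS(y),\qquad h_n:=\eta_n+s_n,
\]
where the derivative is taken from outside the hole. If $\eta_n\ge0$, then $s_n\ge0$. The jumps of the normal derivatives of $\eta_n$ and $s_n$ cancel. So $|\Delta h_n|\le C$ in $B_R$ in the sense of distributions.

The function $s_n$ is continuous, equals $h_n$ on $d_nK$, is harmonic outside $d_nK$, and vanishes at infinity. By the maximum principle,
\[
|s_n(x)|\le\Big(\frac{\Lambda d_n}{|x|}\Big)^{N-2}\sup_{B_R}|h_n|.
\]
It follows that
\[
\sup_{B_R}|h_n|\le\sup_{\partial B_R}|h_n|+C\le C+Cd_n^{N-2}\sup_{B_R}|h_n|.
\]
So $h_n$ is bounded, and interior estimates give (i).

\medskip
\noindent\emph{Proof of} (ii). Let $\ell_n(x)=c_n+b_n\cdot x$ be the first order Taylor polynomial of $h_n$ at the origin. Then $c_n\to\eta(0)$ and $b_n\to\nabla\eta(0)$. Let $e_n$ be the harmonic function outside $d_nK$ that equals $\ell_n$ on $\partial(d_nK)$ and vanishes at infinity. Put $g_n:=\ell_n-e_n$ and $W_n:=W_{d_nK}$. The corresponding objects for $\zeta_n$ carry a tilde.

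By the maximum principle,
\begin{equation}\label{mp}
|s_n-e_n|\le Cd_n^{3/2},\qquad|e_n-c_nW_n|\le Cd_nW_n\qquad\text{outside }d_nK.
\end{equation}
Combining \eqref{mp}, the $C^{1,1/2}$ bound for $h_n$ and the gradient estimate for harmonic functions, we obtain on $\partial B_{r_n}$
\begin{align}
|\eta_n-g_n|+d_n|\nabla(\eta_n-g_n)|&\le Cd_n^{3/2},\label{e1}\\
|\eta_n-c_n(1-W_n)|+d_n\big|\nabla\big(\eta_n-c_n(1-W_n)\big)\big|&\le Cd_n.\label{e2}
\end{align}
In particular, $|\eta_n|+d_n|\nabla\eta_n|\le C$ there.

By \eqref{e2},
\[
P_{r_n}(\eta_n,\zeta_n)=c_n\tilde c_n\,P_{r_n}(1-W_n,1-W_n)+O(d_n^{N-1}).
\]
The form on the right does not depend on the radius $r$, so we let $r\to\infty$. We have $P_r(1,1)=0$, $P_r(W_n,W_n)\to0$, and
\[
P_r(1,W_n)=a\int_{\partial B_r}\partial_\nu W_n\,dS=-a\sigma\kappa(K)\,d_n^{N-2}.
\]
This proves \eqref{Pf}.

By \eqref{e1},
\[
Q_{r_n}(\eta_n,\zeta_n)=Q_{r_n}(g_n,\tilde g_n)+O(d_n^{N-3/2}).
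\]
Again we let the radius tend to infinity, with $n$ fixed. We have $e_n=M_n|x|^{2-N}+O(|x|^{1-N})$ at infinity, and the expansion can be differentiated. By \eqref{mp},
\[
M_n=\kappa(K)\,d_n^{N-2}\big(c_n+O(d_n)\big).
\]
For affine functions $\ell$ and $\tilde\ell$, a direct computation gives $Q_r(\ell,\tilde\ell)=0$ and $Q_r(\ell,|x|^{2-N})=-\sigma\nabla\ell$. All the remaining terms tend to $0$ as $r\to\infty$. Hence
\[
Q_{r_n}(g_n,\tilde g_n)=\sigma\big(M_n\tilde b_n+\tilde M_nb_n\big),
\]
which proves \eqref{Qf}. \qed

\end{document}
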